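\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Ct}{\widetilde{C}}

\begin{document}

\title{The Toric Cartier Isomorphism via Euler Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a smooth variety $X$ over a perfect field of characteristic $p>0$, the
cohomology sheaves of the de~Rham complex were determined by Cartier
\cite{Cartier}. With $F\colon X\to X'$ the relative Frobenius, his operator
\[
  C\colon \HH^a(F_*\Omega^\bullet_X)\longrightarrow \Omega^a_{X'}
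\]
is bijective in every degree. Blickle \cite{Blickle} carried this operator over
to the Zariski differentials $\Omt^a_X=i_*\Omega^a_U$ of a normal variety with
smooth locus $i\colon U\hookrightarrow X$. His main theorem says that it is
still bijective when $X$ is toric, and that its inverse comes from a split
injection of complexes
\[
  \bigoplus_a \Omt^a_{X'}[-a]\longrightarrow F_*\Omt^\bullet_X .
\]

The difficulty is that $i_*$ is not exact and need not preserve
quasi-isomorphisms. Blickle overcomes it by computing the complex on each affine
chart, using Danilov's formula \cite{Danilov} for $\Omt^a_X$ in terms of the
faces of a cone, and then gluing. The relative logarithmic version due to
Felten, Filip and Ruddat \cite{FFR} also rests on an explicit computation on
affine toric models.

We give a proof in which the sheaves $\Omt^a_X$ are never computed. Let $L_j$ be
the Lie derivative along the Euler vector field $x_j\partial/\partial x_j$. The
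operator
\[
  P=(1-L_1^{p-1})\cdots(1-L_n^{p-1})
\]
is homotopic to the identity by Cartan's formula, and it takes every form to a
closed form by Fermat's little theorem. These two facts turn Cartier's
isomorphism on $U$ into a homotopy equivalence, and a homotopy equivalence
survives any additive functor, $i_*$ included.

The argument is global from the start, and uses neither the faces of cones nor
the theory of reflexive sheaves. The only theorem it quotes is Cartier's for
smooth varieties, which is already needed to define the operator. The idea of
proving identities on $U$ and pushing them forward is taken from Buch, Thomsen,
Lauritzen and Mehta \cite{BTLM}; we say more about this and our other debts after
the proof. At the end we deduce the toroidal case.

\subsection{Notation}

Throughout, $k$ is a perfect field of characteristic $p>0$, and schemes are
locally of finite type over $k$. A prime denotes base change along the Frobenius
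of $k$. The relative Frobenius $F\colon X\to X'$ is a homeomorphism, which we
use to identify the open sets of $X$ and $X'$. Thus $F_*$ changes only the
module structure of a sheaf, with $f\otimes1$ acting as $f^p$. For this
structure the exterior derivative $d$ is $\OO_{X'}$-linear.

\subsection{Smooth varieties}

We write $[\omega]$ for the section of the cohomology sheaf defined by a closed
form $\omega$ on a smooth scheme.

\begin{theorem}[Cartier \cite{Cartier}; see {\cite[Theorem 7.2]{Katz}}]
\label{smooth}
For $U$ smooth over $k$ there is a unique isomorphism of graded
$\OO_{U'}$-algebras
\[
  C\colon \bigoplus_a\HH^a(F_*\Omega^\bullet_U)\longrightarrow
  \bigoplus_a\Omega^a_{U'}
\]
such that $C[f^{p-1}df]=d(f\otimes1)$ for every local function $f$.
\end{theorem}

\section{Cartier operator on normal varieties}

Let $X$ be normal with smooth locus $U$, and write $i$ for both inclusions
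$U\hookrightarrow X$ and $U'\hookrightarrow X'$. The \emph{Zariski--de~Rham
complex} is $\Omt^\bullet_X=i_*\Omega^\bullet_U$. Thus
\[
  F_*\Omt^\bullet_X=i_*F_*\Omega^\bullet_U
  \qquad\text{and}\qquad
  \Omt^a_{X'}=i_*\Omega^a_{U'} .
\]
A cocycle of $F_*\Omt^\bullet_X$ over an open set $V$ is a closed form $\omega$
on $V\cap U$. If it has degree $a$, then $C[\omega]$ is a section of
$\Omt^a_{X'}$ over $V$, and this section is zero when $\omega$ is a coboundary.

\begin{definition}[{\cite[\S2.2]{Blickle}}]\label{def}
The \emph{Cartier operator} of $X$ is the $\OO_{X'}$-linear map
\[
  \Ct\colon \HH^a(F_*\Omt^\bullet_X)\longrightarrow\Omt^a_{X'}
\]
induced by $\omega\mapsto C[\omega]$.
\end{definition}

\section{The isomorphism for toric varieties}

Let $X$ be a toric variety over $k$, with dense open torus
\[
  T=\Spec k[x_1^{\pm1},\dots,x_n^{\pm1}]\subseteq U .
\]
By construction \cite{Fulton}, $X$ is covered by affine open sets containing $T$
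whose coordinate rings are spanned by monomials
$x^m=x_1^{m_1}\cdots x_n^{m_n}$, $m\in\ZZ^n$. This is all the toric geometry we
use.

\subsection{Euler vector fields}

The derivation $x_j\partial/\partial x_j$ of the function field multiplies $x^m$
by $m_j$. It therefore preserves each of these coordinate rings, so it is a
regular vector field on $X$. Let
$\iota_j\colon\Omega^a_U\to\Omega^{a-1}_U$ be contraction with it, and put
\[
  L_j=d\iota_j+\iota_jd,\qquad P=(1-L_1^{p-1})\cdots(1-L_n^{p-1}).
\]
These operators on $F_*\Omega^\bullet_U$ are $\OO_{U'}$-linear because $d$ and
$\iota_j$ are. Since $d^2=0$, each $L_j$ commutes with $d$, and hence so does
$P$.

\begin{lemma}\label{projector}
There is an $\OO_{U'}$-linear operator $h$ of degree $-1$ on
$F_*\Omega^\bullet_U$ with $1-P=dh+hd$. Moreover $P^2=P$ and $dP=Pd=0$.
\end{lemma}

\begin{proof}
Expanding the product gives $1-P=\sum_jL_jQ_j$, where the $Q_j$ are polynomials
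in $L_1,\dots,L_n$. They commute with $d$, so $h=\sum_j\iota_jQ_j$ satisfies
$dh+hd=1-P$.

A form on an open subset of $U$ is determined by its restriction to $T$, so the
other identities may be checked on $T$. As $T$ is affine, it suffices to check
them on global forms. These are spanned over $k$ by the forms $x^me$, where $e$
is a wedge product of some of the $dx_l/x_l$. Both $e$ and $\iota_je$ are
closed, the latter being zero or, up to sign, another such product. Put
$\mu=\sum_l m_l\,dx_l/x_l$, so that $d(x^m)=x^m\mu$ and $\iota_j\mu=m_j$. Then
\[
  L_j(x^me)=x^m\bigl(\mu\wedge\iota_je+\iota_j(\mu\wedge e)\bigr)=m_j\,x^me .
\]
By Fermat's little theorem,
\begin{equation}\label{monomials}
  P(x^me)=
  \begin{cases}
    x^me & \text{if } m\in p\ZZ^n,\\
    0    & \text{otherwise.}
  \end{cases}
\end{equation}
In both cases the result is closed and is fixed by $P$. Hence $P^2=P$ and
$Pd=dP=0$.
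\end{proof}

\subsection{The homotopy equivalence}

The next statement contains Theorem 3.2, Corollary 3.3 and Proposition 3.4 of
\cite{Blickle}. The complex $\bigoplus_a\Omt^a_{X'}[-a]$ has zero differential.

\begin{theorem}\label{main}
On a toric variety $X$ over $k$, the map
$\Ct\colon\HH^a(F_*\Omt^\bullet_X)\to\Omt^a_{X'}$ is an isomorphism for every
$a\ge0$. Its inverse is induced by a map of complexes of $\OO_{X'}$-modules
\[
  \bigoplus_a\Omt^a_{X'}[-a]\longrightarrow F_*\Omt^\bullet_X
\]
which is both a split injection and a homotopy equivalence. On the torus this
map sends $x^me\otimes1$ to $x^{pm}e$, for every wedge product $e$ of forms
$dx_l/x_l$.
\end{theorem}

\begin{proof}
We first work on $U$, and define $\OO_{U'}$-linear maps
\begin{align*}
  \psi&\colon F_*\Omega^a_U\to\Omega^a_{U'}, &
  \psi(\omega)&=C[P\omega] && \text{for all }\omega,\\
  \phi&\colon \Omega^a_{U'}\to F_*\Omega^a_U, &
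  \phi(C[\omega])&=P\omega && \text{for closed }\omega.
\end{align*}
The first makes sense because $dP=0$. The second makes sense because $Pd=0$ and
$C$ is an isomorphism. The same two identities give $d\phi=0$ and $\psi d=0$, so
$\phi$ and $\psi$ are maps of complexes between $\bigoplus_a\Omega^a_{U'}[-a]$
and $F_*\Omega^\bullet_U$.

If $\omega$ is closed then $P\omega=\omega-dh\omega$, and so
\begin{equation}\label{closed}
  \psi(\omega)=C[\omega]\qquad\text{for closed }\omega.
\end{equation}
Using $P^2=P$ we find $\psi\phi(C[\omega])=\psi(\omega)=C[\omega]$ for closed
$\omega$, and $\phi\psi(\omega)=P\omega$ for all $\omega$. That is,
\[
  \psi\phi=1,\qquad \phi\psi=1-dh-hd .
\]

Now apply the additive functor $i_*$, which preserves these equations. They show
that $i_*\phi$ is a split injection of complexes, and that its retraction
$i_*\psi$ is a homotopy inverse to it. The two maps therefore induce mutually
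inverse isomorphisms on cohomology sheaves. By \eqref{closed} and Definition
\ref{def}, the one induced by $i_*\psi$ is $\Ct$.

Finally, on $T$ we have $C[dx_l/x_l]=(dx_l/x_l)\otimes1$ by Theorem
\ref{smooth}, hence $C[x^{pm}e]=x^me\otimes1$. Thus
$\phi(x^me\otimes1)=P(x^{pm}e)=x^{pm}e$ by \eqref{monomials}.
\end{proof}

The closest earlier argument is that of \cite[\S\S2.2--2.3]{BTLM}. There a split
quasi-isomorphism on $U$ is obtained from a lifting of Frobenius modulo $p^2$
and duality, and is then pushed forward to $X$. This yields the split injection,
and also the surjectivity of $\Ct$, as recorded by Kawakami
\cite[Lemma 3.8]{Kawakami}. It does not yield injectivity, since an acyclic
complement on $U$ might acquire cohomology under $i_*$. The operator $h$ is what
excludes this: a closed form $\omega$ with $C[\omega]=0$ has the primitive
$h\omega$, which is defined wherever $\omega$ is.

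The ingredients of Lemma \ref{projector} are classical. Contraction with an
Euler field is the usual way to prove the Poincar\'e lemma, and in a single
degree $m$ it gives the standard contraction of the Koszul complexes that occur
in \cite{Danilov} and \cite{Blickle}. Separating off the exponents divisible by
$p$ is the standard step in proving Theorem \ref{smooth}. The operator $P$ is
the projection onto the invariants of the Frobenius kernel of $T$, a group which
also appears in Achinger's study of Frobenius pushforwards of line bundles
\cite{Achinger}. What we add is the observation that the projection and the
homotopy are both polynomials in $d,\iota_1,\dots,\iota_n$. They therefore act
on the Zariski differentials without any description of these sheaves being
needed.

\subsection{The toroidal case}

As in \cite{Blickle}, the isomorphism spreads along \'etale maps. The hypothesis
below holds for the weakly toroidal schemes of \cite[Theorem 3.6]{Blickle}.

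\begin{corollary}
Let $X$ be normal. Suppose that each point of $X$ is in the image of an \'etale
map $Y\to X$ such that $Y$ also has an \'etale map to a toric variety. Then
$\Ct$ is an isomorphism on $X$.
\end{corollary}

\begin{proof}
Let $g\colon Y\to Z$ be any \'etale map with $Z$ normal, and let $W$ be the
smooth locus of $Z$. Then $Y$ is normal with smooth locus $g^{-1}W$, and
$g^*\Omega^a_W=\Omega^a_{g^{-1}W}$. The relative Frobenius of an \'etale map is
an isomorphism \cite[Tag 0EBS]{Stacks}, which says that $Y=Y'\times_{Z'}Z$. By
flat base change \cite[III.9.3]{Hartshorne}, pullback of forms therefore gives
isomorphisms
\[
  g'^*F_*\Omt^a_Z\cong F_*\Omt^a_Y,\qquad
  g'^*\Omt^a_{Z'}\cong\Omt^a_{Y'} .
\]
Pullback commutes with $d$, and with $C$ by the formula in Theorem \ref{smooth}.
Since $g'^*$ is exact, we get $\Ct_Y=g'^*\Ct_Z$. Flat local homomorphisms are
faithfully flat, so $\Ct_Y$ is an isomorphism at a point $y$ if and only if
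$\Ct_Z$ is one at $g(y)$. Apply this to the two \'etale maps in the statement
and use Theorem \ref{main}.
\end{proof}

\end{document}
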